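\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\begin{document}

\begin{center}{\Large\bf The multi-Hamiltonian structure of KdV6 equation and of generalized Kupershmidt deformations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.}
The KdV6 equation is shown to be tri-Hamiltonian, and its extension with $N$ sources to have $N+2$ compatible local $t$-type Hamiltonian structures. All skew-adjoint differential operators with rational coefficients preserved by these systems are determined, which shows that $N+2$ is the exact number in order at most one. The $N+2$ structures are then constructed for the generalized Kupershmidt deformation of an arbitrary bi-Hamiltonian evolution system. This proves the Hamiltonian form of an integrability conjecture of Yao and Zeng.}

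\section{Introduction}

The KdV6 equation was singled out by the Painlev\'e test in \cite{kdv6}. Up to scaling and a Galilean transformation it is the case $N=1$ of
\begin{subequations}\label{E}
\begin{align}
&u_t=\tfrac14(u_{xxx}+6uu_x)-\sum_{j=1}^N w_{jx},\label{Ea}\\
&w_{jxxx}+4(u-\lambda_j)w_{jx}+2u_xw_j=0,\qquad j=1,\dots,N,
\end{align}
\end{subequations}
where the $\lambda_j$ are distinct real numbers. Kupershmidt \cite{k} observed that, for $N=1$, the same deformation can be applied to any bi-Hamiltonian system, and conjectured that it remains integrable.

Two bi-Hamiltonian descriptions of KdV6 followed. Yao and Zeng \cite{yz} put $w=\varphi^2$, obtained $\varphi_{xx}+(u-\lambda_1)\varphi=\mu\varphi^{-3}$, and found two Poisson operators for constant $\mu$. These are of $t$-type, that is, $x$ is the evolution parameter, as for KdV with sources in \cite{bl,z}. Kersten, Krasil'shchik, Verbovetsky and Vitolo \cite{kkvv,kkvv2} developed a Hamiltonian formalism for non-evolution equations. They proved that every Kupershmidt deformation with one source is bi-Hamiltonian and inherits commuting conservation laws.

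For a system $u_t=K$ with Poisson operators $B_0,B_1$, Yao and Zeng \cite{yz2} later proposed the generalized Kupershmidt deformation (GKD)
\begin{equation}\label{GKD}
u_t=K-B_0\sum_{j=1}^Nw_j,\qquad (B_1-\lambda_jB_0)w_j=0 .
\end{equation}
They conjectured that it preserves integrability and treated four examples, leaving the existence of a bi-Hamiltonian structure open in general.

In this paper we show that the natural number of structures is $N+2$. For (\ref{E}) we construct a Poisson operator $\Pi[r]$ depending linearly on a rational function $r$ in
\begin{equation}\label{S}
\mathcal S=\Big\{r(\lambda)=\alpha\lambda+\beta+\sum_{j=1}^N\frac{r_j}{\lambda-\lambda_j}\ :\ \alpha,\beta,r_j\in\mathbb R\Big\}
\end{equation}
(Theorem \ref{T1}). For $N=1$ the pencils of \cite{yz} and \cite{kkvv} turn out to be two different planes in $\mathcal S$, so they are compatible with each other. We then classify the invariant skew-adjoint operators of all orders (Theorem \ref{T2}), and extend the construction to every GKD (Theorem \ref{T3}).

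Several ideas used below are known in other settings. Poisson brackets labelled by a function of $\lambda$ come from the $r$-matrix method \cite{rs}; for the Mumford system, which is the finite-dimensional counterpart of (\ref{E}), see \cite{pv}. Attaching current algebras to points of the $\lambda$-plane is the idea of affine Gaudin models \cite{v}. Step (D) of section 4 adapts the method of formal symmetries \cite{mss}. The proof in section 5 is modelled on the tangent product of Dirac structures (see \cite{fm}) and on the gauge algebra of the Poisson sigma model \cite{ss}.

Section 2 writes (\ref{E}) as an $x$-evolution system without fixing $\mu$. Section 3 gives the Poisson operators and their Hamiltonians. Section 4 contains the classification. Section 5, which is logically independent of the others, treats the GKD.

\section{KdV6 equation as an $x$-evolution system}

We write $\partial=\partial_x$. A prime denotes the Fr\'echet derivative, a star the formal adjoint, and a dot $d/d\lambda$. Set
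\begin{gather*}
B_0=\partial,\qquad B_1=\tfrac14\partial^3+u\partial+\tfrac12u_x,\qquad B(\lambda)=B_1-\lambda B_0,\\
e_j(\lambda)=\frac1{\lambda-\lambda_j},\qquad V(\lambda)=2\lambda+u+\sum_je_jw_j .
\end{gather*}
The expression $u_t-B(\lambda)V$ is a combination of $1,e_1,\dots,e_N$, and (\ref{E}) says that it vanishes. We also use
\begin{gather*}
f\wedge g=\tfrac12(fg_x-f_xg),\qquad
\langle f,g\rangle_\lambda=\tfrac14(fg_{xx}-f_xg_x+f_{xx}g)+(u-\lambda)fg,\\
U=\begin{pmatrix}0&1\\ \lambda-u&0\end{pmatrix},\quad
E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
M_\lambda(f)=\begin{pmatrix}-\frac14f_x&\frac12f\\[2pt] \frac12(\lambda-u)f-\frac14f_{xx}&\frac14f_x\end{pmatrix}.
\end{gather*}
With $B=B(\lambda)$, direct expansion gives
\begin{subequations}
\begin{align}
&M_\lambda(f)_x-[U,M_\lambda(f)]=-(Bf)E,\qquad \tr M_\lambda(f)M_\lambda(g)=-\tfrac12\langle f,g\rangle_\lambda,\label{ida}\\
&\partial\langle f,g\rangle_\lambda=fBg+gBf,\qquad 2\langle f,f\wedge g\rangle_\lambda=f(fBg-gBf).\label{idb}
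\end{align}
\end{subequations}
Hence the Lax matrix $L(\lambda)=M_\lambda(V)$ satisfies the identities
\begin{subequations}
\begin{align}
&U_t-L_x+[U,L]=-(u_t-BV)E,\label{zc}\\
&\big(M_\lambda(f)_t-[L,M_\lambda(f)]\big)_{12}=\tfrac12(f_t-V\wedge f).\label{12}
\end{align}
\end{subequations}
The following fact is immediate from the form of $U$.

\smallskip
\noindent(U) {\it If $Z$ is traceless, $Z_{12}=0$ and the first row of $Z_x-[U,Z]$ vanishes, then $Z=0$.}
\smallskip

By (\ref{idb}), the quantities $\mu_j=\langle w_j,w_j\rangle_{\lambda_j}$ do not depend on $x$. For $w=\varphi^2$ one has $\mu=\varphi^3(\varphi_{xx}+(u-\lambda_1)\varphi)$, which is the parameter of \cite{yz}. It may depend on $t$, and we keep it as a field. Thus we write (\ref{E}) as
\begin{equation}\label{R}
R_x=\K(R,R_t),\qquad R=(u,u_x,u_{xx};\,w_j,w_{jx},w_{jxx})_{j=1,\dots,N}.
\end{equation}
Let $\F$ be the field of real rational functions of $R,R_t,R_{tt},\dots$, on which $\partial$ acts through (\ref{R}). By (\ref{Ea}), another set of independent generators of $\F$ consists of all $\partial^nu$ and all $\partial_t^s\partial^iw_j$ with $i\le2$.

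The linearized system for $X=\delta u$, $Y_j=\delta w_j$ is
\begin{equation}\label{lin}
X_t=\tfrac14X_{xxx}+\tfrac32(uX)_x-\sum_jY_{jx},\qquad B(\lambda_j)Y_j+w_{jx}X+\tfrac12w_jX_x=0 .
\end{equation}
Its adjoint is
\begin{equation}\label{adj}
\nabla\theta=\sum_jw_j\wedge\eta_j,\qquad B(\lambda_j)\eta_j=\theta_x,
\end{equation}
where $\nabla f=f_t-\frac14f_{xxx}-\frac32uf_x=f_t-B(\lambda)f-(2\lambda+u)\wedge f$. Green's formula for these systems is $(\theta X)_t+(\pi\cdot\delta R)_x=0$, where
\begin{multline}\label{pi}
\pi\cdot\delta R=-\tfrac14(\theta X_{xx}-\theta_xX_x+\theta_{xx}X)-\tfrac32u\theta X\\
+\sum_j\big(\theta Y_j-\langle\eta_j,Y_j\rangle_{\lambda_j}-\tfrac12w_j\eta_jX\big).
\end{multline}
This defines a triangular linear map from $(\theta,\theta_x,\theta_{xx};\eta_j,\eta_{jx},\eta_{jxx})$ to the covector $\pi$, with polynomial inverse. It turns (\ref{adj}) into $\pi_x=-\K'^*\pi$. Since $\delta L=M_\lambda(\delta V)-\frac12XVE$, formula (\ref{ida}) shows that for every function $f$
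\begin{equation}\label{pair}
\theta=f,\quad \eta_j=e_j(\lambda)f\quad\Longrightarrow\quad \pi\cdot\delta R=2\tr\big(M_\lambda(f)\,\delta L(\lambda)\big).
\end{equation}

A matrix $\Pi$ with entries in $\F[\partial_t]$ is called {\it invariant} if $\Pi_x=\K'\Pi+\Pi\K'^*$. Equivalently, $\delta R=\Pi\pi$ solves (\ref{lin}) as a consequence of (\ref{adj}). Every Poisson operator for which (\ref{R}) is Hamiltonian is invariant.

\section{Multi-Hamiltonian structure of KdV6 equation}

\subsection{The Poisson operators}

Put $\eta_{jl}=(\eta_j-\eta_l)/(\lambda_j-\lambda_l)$. We define $\delta R=\Pi[r]\pi$ on a basis of $\mathcal S$ by
\begin{subequations}\label{def}
\begin{align}
r=1:\quad&X=\theta_x,\qquad Y_j=-w_j\wedge\eta_j,\\
r=\lambda:\quad&X=B_1\theta,\qquad Y_j=-w_j\wedge(\theta+\lambda_j\eta_j),\\
r=e_l:\quad&X=\eta_{lx},\qquad Y_j=-w_j\wedge\eta_{jl}\ \ (j\ne l),\notag\\
&Y_l=-\nabla\eta_l+\sum_{j\ne l}w_j\wedge\eta_{jl},
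\end{align}
\end{subequations}
and extend linearly in $r$. The other components of $\delta R$ are the first two $x$-derivatives of $X$ and $Y_j$. All third $x$-derivatives are eliminated by (\ref{E}) and (\ref{adj}), so $\Pi[r]$ is a differential operator in $\partial_t$ with polynomial coefficients.

For $r$ as in (\ref{S}) let $\psi(\lambda)=\alpha\theta-\sum_jr_je_j\eta_j$. From (\ref{adj}) and the relations $\lambda_je_j=\lambda e_j-1$, $e_j-e_l=(\lambda_j-\lambda_l)e_je_l$ we get
\[
X=B(\lambda)\psi+r\theta_x,\qquad
\sum_je_jY_j=\nabla\psi-\sum_je_j\,w_j\wedge\psi-r\sum_je_j\,w_j\wedge\eta_j .
\]
Call $r$ {\it generic} if $\alpha>0$ and all $r_j<0$. Such an $r$ has $N+1$ simple real zeros $z_0,\dots,z_N$. With $\psi_i=\psi(z_i)$ the last formulas become
\begin{equation}\label{gauge}
X=B(z_i)\psi_i,\qquad \delta V(z_i)=\psi_{it}-V(z_i)\wedge\psi_i .
\end{equation}

Fix $\lambda=z_i$ and put $L_i=L(z_i)$, $M_i=M_{z_i}(\psi_i)$. By (\ref{ida}), $\delta U=-XE=M_{ix}-[U,M_i]$. The pair formed by $\delta U$ and $M_{it}-[L_i,M_i]$ is therefore an infinitesimal gauge transformation, and it satisfies the linearized zero-curvature equation. Compare this with the linearization of the identity (\ref{zc}). For $Z=\delta L_i-M_{it}+[L_i,M_i]$ we find
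\[
Z_x-[U,Z]=\delta(u_t-BV)\,E .
\]
Moreover $Z_{12}=0$ by (\ref{12}) and (\ref{gauge}). So (U) gives
\begin{equation}\label{dL}
\delta L_i=M_{it}-[L_i,M_i],\qquad \delta(u_t-BV)\big|_{\lambda=z_i}=0 .
\end{equation}
A combination of $1,e_1,\dots,e_N$ with $N+1$ zeros vanishes. Hence (\ref{lin}) holds, and $\Pi[r]$ is invariant.

For the same reason the values $V(z_i)$ are affine coordinates for $(u,w_j)$. Consequently the $3N+3$ independent entries of $L_0,\dots,L_N$ are coordinates for $R$, and the change is polynomial in both directions. The partial fraction expansions of $1/r$ and $e_j/r$, together with $r(\lambda)/(\lambda-z_i)=\alpha-\sum_jr_je_j(z_i)e_j(\lambda)$, give
\[
\theta=\sum_i\frac{\psi_i}{\dot r(z_i)},\qquad \eta_j=\sum_i\frac{e_j(z_i)\psi_i}{\dot r(z_i)} .
\]
By (\ref{pair}), $\pi\cdot\delta R=\sum_i2\tr(M_i\,\delta L_i)/\dot r(z_i)$. In the coordinates $L_i$, formula (\ref{dL}) thus reads
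\begin{equation}\label{KM}
\Pi[r]=\bigoplus_{i=0}^N\frac{\dot r(z_i)}2\,\big(\partial_t-\ad L_i\big).
\end{equation}
Each summand is the Lie--Poisson operator of the centrally extended loop algebra of $sl_2$. So $\Pi[r]$ is a first order Poisson operator, and its leading coefficient is invertible.

Generic $r$ form an open subset of $\mathcal S$. Skew-adjointness, invariance and the bound on the order are linear conditions on $r$, and the Jacobi identity is quadratic. They therefore hold for all $r\in\mathcal S$.

\subsection{The Hamiltonians}

Let $\lambda=k^2$ and let $y(k)=k-\frac u{2k}+\cdots$ be the formal solution of $y_x+y^2=\lambda-u$. Put $\tau=\frac12Vy-\frac14V_x$. Then $(\partial+2y)(y_t-\tau_x)=-(u_t-BV)=0$, and inspection of the leading coefficient gives $y_t=\tau_x$. Writing $y_\pm=y(\pm k)$ and $\tau_\pm=\tau(\pm k)$, we may introduce formal eigenfunctions by $\phi_{\pm x}=y_\pm\phi_\pm$, $\phi_{\pm t}=\tau_\pm\phi_\pm$. A product of two of them solves
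\begin{equation}\label{sq}
B(\lambda)\Psi=0,\qquad \Psi_t=V\wedge\Psi .
\end{equation}
We shall use two solutions. One is $\Psi_+=\phi_+^2$. The other is a multiple of $\phi_+\phi_-$ divided by the Wronskian,
\[
\Gamma=\frac4{k(y_+-y_-)}=2\lambda^{-1}+u\lambda^{-2}+\cdots .
\]
Each solution of (\ref{sq}) gives the solution $\theta=\Psi$, $\eta_j=e_j\Psi$ of (\ref{adj}), which we denote by $\pi(\Psi)$. Substitution in (\ref{def}) yields
\begin{equation}\label{spec}
\Pi[r]\,\pi(\Psi)=r(\lambda)\,\sigma(\Psi),\qquad \sigma(\Psi):\ \ X=\Psi_x,\ \ Y_j=-e_j\,w_j\wedge\Psi .
\end{equation}
In particular $r\mapsto\Pi[r]$ is injective.

Let $T$ be the matrix with columns $(1,y_\pm)^T$ and let $J={\rm diag}(1,-1)$. Then
\[
\Lambda:=T^{-1}LT-T^{-1}T_t={\rm diag}(\tau_+,\tau_-),\qquad k^{-1}TJT^{-1}=M_\lambda(\Gamma),
\]
where the second equality follows from (U). With $\Omega=T^{-1}\delta T$ we have $\delta\Lambda=T^{-1}\delta L\,T+[\Lambda,\Omega]-\Omega_t$. Hence the series
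\[
H(\lambda)=\frac2k\tr(J\Lambda)=\frac{4V}{\lambda\Gamma}
\]
has variation $2\tr(M_\lambda(\Gamma)\delta L)$ modulo $t$-derivatives. By (\ref{pair}), $\delta H(\lambda)/\delta R=\pi(\Gamma)$.

For rational $g$ put $H_g=\res gH$, where $\res$ is the coefficient of $\lambda^{-1}$ in the expansion at infinity. This is a differential polynomial, and (\ref{spec}) gives
\begin{equation}\label{len}
\Pi[r]\frac{\delta H_g}{\delta R}=\res\,rg\,\sigma(\Gamma).
\end{equation}
For $rg=\lambda$ the right side has $X=u_x$ and $Y_j=w_{jx}$, so it equals $\K$. Also, (\ref{len}) implies $\{H_{\lambda^m},H_{\lambda^n}\}_1=\{H_{\lambda^{m+1}},H_{\lambda^{n-1}}\}_1$, and the gradient of $H_{\lambda^n}$ vanishes for $n<0$. Thus $\{H_f,H_g\}_r=\{H_f,H_{rg}\}_1=0$. We have proved

\begin{theorem}\label{T1}
The operators $\Pi[r]$, $r\in\mathcal S$, form an $(N+2)$-dimensional space of Poisson operators of order at most one. For every $r\neq0$ the system (\ref{E}) has the $t$-type Hamiltonian form
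\[
R_x=\Pi[r]\,\frac{\delta H_{\lambda/r}}{\delta R}.
\]
The densities $H_g$ are in involution for all these operators.
\end{theorem}

\subsection{The tri-Hamiltonian form of KdV6}

We have $\delta\mu_j=2\langle w_j,Y_j\rangle_{\lambda_j}+w_j^2X$. For $r=1,\lambda,e_l$ with $l\ne j$, formulas (\ref{def}) have the form $Y_j=-w_j\wedge f$, $X=B(\lambda_j)f$. Then $\delta\mu_j=0$ by (\ref{idb}). Therefore
\begin{equation}\label{xi}
\mu_j'\,\Pi[r]=r_j\,\xi_j,\qquad \xi_j:=\mu_j'\,\Pi[e_j].
\end{equation}
Let $\xi$ be the operator with rows $\xi_1,\dots,\xi_N$. Taking $r$ generic, we see that $\xi$ has order one and a leading coefficient of rank $N$. So only the pencil $r=\alpha\lambda+\beta$ is tangent to the level sets of the $\mu_j$.

Let $N=1$. The variables of \cite{yz} are $Q=\varphi$, $q=u$, $P=\varphi_x$, $p=-\frac18u_x$ and $c=\frac14u_{xx}+\frac34u^2-w$. In these variables (\ref{pi}) gives $\pi_c=-\theta$, $\pi_p=-2\theta_x$, $Q\pi_P=w\wedge\eta$. Comparison of the rows for $q$ and $Q$ identifies the two operators of \cite{yz} with $-2\Pi[1]$ and $-2\Pi[\lambda]$.

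To display a third operator, take $\lambda_1=0$ and use the coefficients of $L$ as coordinates:
\begin{align*}
a_0&=-\tfrac14u_x,& b_0&=\tfrac12u,& c_0&=\tfrac12w-\tfrac12u^2-\tfrac14u_{xx},\\
a_1&=-\tfrac14w_x,& b_1&=\tfrac12w,& c_1&=-\tfrac12uw-\tfrac14w_{xx}.
\end{align*}
In the order $(a_0,b_0,c_0,a_1,b_1,c_1)$, formulas (\ref{def}) give
\[
\Pi[\lambda^{-1}]=\frac12\begin{pmatrix}
0&0&-1&0&1&2b_0\\
0&0&0&-1&0&0\\
1&0&0&-b_0&0&-\partial_t-2a_0\\
0&1&b_0&-\frac12\partial_t&b_0&b_1-c_0\\
-1&0&0&-b_0&0&-\partial_t+2a_0\\
-2b_0&0&-\partial_t+2a_0&c_0-b_1&-\partial_t-2a_0&0
\end{pmatrix}.
\]
The corresponding Hamiltonian density of KdV6 is
\[
2b_0c_1+4a_0a_1-\tfrac12(b_1-c_0)^2+b_0^2(b_1+c_0)-\tfrac12b_0^4+2b_0a_{0t}.
\]

\section{All invariant operators of KdV6 equation}

In this section we determine the invariant skew-adjoint operators by testing them on squared eigenfunctions. By a {\it form} we mean an $\F$-linear combination of the components of $\pi,\pi_t,\pi_{tt},\dots$. We identify row operators with forms, and differentiate forms in $x$ by means of (\ref{adj}).

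By (U), the system (\ref{sq}) is equivalent to the compatible system
\begin{equation}\label{sqm}
M_\lambda(\Psi)_x=[U,M_\lambda(\Psi)],\qquad M_\lambda(\Psi)_t=[L,M_\lambda(\Psi)] .
\end{equation}
Below, $\Psi$ is its general solution, so that $\Psi,\Psi_x,\Psi_{xx}$ are independent symbols. The value of a form $\omega$ on $\pi(\Psi)$ is
\[
\omega(\Psi)=\omega_0\Psi+\omega_1\Psi_x+\omega_2\Psi_{xx},\qquad \omega_i\in\F[\lambda,e_1,\dots,e_N].
\]
By (\ref{spec}) and (\ref{xi}), $\xi_j(\Psi)=e_j\,\mu_j'\Pi[1]\pi(\Psi)=0$.

\subsection{Forms and squared eigenfunctions}

\noindent(A) {\it If $\omega(\Psi_+)=h\,\Psi_{+x}$ with $h\in\mathbb R((k^{-1}))$, then $h\in\mathbb R(\lambda)$ and $\omega(\Psi)=h\Psi_x$.}
\smallskip

Indeed, the hypothesis reads
\[
\omega_0+2(\omega_1-h)y+2\omega_2(y^2+\lambda-u)=0 .
\]
Use the second set of generators of $\F$. For large $n$ the $\omega_i$ do not depend on $\partial^nu$. The series $y$ does depend on it, through the coefficient of $k^{-n-1}$. Differentiate with respect to $\partial^nu$, divide by the derivative of $y$, and repeat. This gives $\omega_2=0$, $\omega_1=h$, $\omega_0=0$. So $h$ is rational in $\lambda$ and independent of all generators of $\F$.

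\smallskip
\noindent(B) {\it If $\omega(\Psi)=h\Psi_x$ with $h\in\mathbb R(\lambda)$, then $h\in\mathcal S$. If $h=0$, then $\omega=\sum_jZ_j\xi_j$ with $Z_j\in\F[\partial_t]$.}
\smallskip

To see this, let $\M_n$ be the $\F$-span of all $\partial^i\theta$ and of the $\partial^i\partial_t^s\eta_j$ with $i\le2$, $s\le n$. By (\ref{adj}), $\partial\M_0\subset\M_0$ and $\partial_t\M_n\subset\M_{n+1}$. So every form lies in some $\M_n$. By (\ref{def}), $\xi_j\equiv-2\langle w_j,\eta_{jt}\rangle_{\lambda_j}$ modulo $\M_0$. Hence for $n\ge1$
\begin{equation}\label{lead}
\partial_t^{n-1}\xi_j\equiv4\tr\big(S_jM_{\lambda_j}(\partial_t^n\eta_j)\big)\pmod{\M_{n-1}},
\end{equation}
where $S_j=M_{\lambda_j}(w_j)$ is the residue of $L$ at $\lambda_j$.

Suppose $\omega\in\M_n$ with $n\ge1$, and write
\[
\omega\equiv\sum_j\tr\big(C_jM_{\lambda_j}(\partial_t^n\eta_j)\big)\pmod{\M_{n-1}},\qquad C_j\in sl_2(\F).
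\]
By (\ref{sqm}), the coefficient of $(\lambda-\lambda_j)^{-n-1}$ in $\omega(\Psi)$ is
\[
\tr\big(C_j(\ad S_j)^nM_{\lambda_j}(\Psi)\big).
\]
By hypothesis it is a constant multiple of $\Psi_x$. It vanishes at $(\Psi,\Psi_x,\Psi_{xx})=(w_j,w_{jx},w_{jxx})$, so the constant is zero and $(\ad S_j)^nC_j=0$. Since $\tr S_j^2=-\mu_j/2\ne0$, the matrix $S_j$ has distinct eigenvalues, and $C_j$ is a multiple of $S_j$. Subtracting multiples of the forms (\ref{lead}) now lowers $n$ and leaves $\omega(\Psi)$ unchanged.

We arrive at $\omega=\mathcal T\theta+\sum_j\mathcal T_j\eta_j$, where $\mathcal T,\mathcal T_j\in\F[\partial]$ and each $\mathcal T_j$ has order at most two. Taking residues gives $\mathcal T_j=r_j\partial$, where $r_j$ is the residue of $h$ at $\lambda_j$. Then $\mathcal T\Psi=h_0\Psi_x$, where $h_0=h-\sum r_je_j$ is a polynomial. Put $\Psi=\Gamma$. The left side is $O(\lambda^{-1})$, while $\Gamma_x=u_x\lambda^{-2}+\cdots$. Hence $\deg h_0\le1$ and $h\in\mathcal S$. If $h=0$, then $\mathcal T_j=0$ and $\mathcal T\Psi_+=0$, and the leading power of $k$ shows that $\mathcal T=0$. This proves (B).

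\subsection{The $x$-integrals and the formal solutions}

Let $\mathcal C\subset\F$ be the field of rational functions of the $\mu_j$ and their $t$-derivatives.

\smallskip
\noindent(C) {\it If $g\in\F$ and $g_x\in\mathbb R$, then $g\in\mathcal C$. In particular $g_x=1$ has no solution in $\F$.}
\smallskip

Take $r$ generic and $\omega=g'\,\Pi[r]$. Invariance gives $\omega_x=(g_x)'\,\Pi[r]=0$. Since $\partial$ is injective on $\F((k^{-1}))\Psi_+$, we get $\omega(\Psi_+)=0$. By (A), (B) and (\ref{xi}),
\[
g'\,\Pi[r]=\sum_jr_j^{-1}Z_j\,\mu_j'\,\Pi[r].
\]
The leading coefficient of $\Pi[r]$ is invertible, so $\Pi[r]$ may be cancelled. Thus $dg$ is a combination of the $d(\partial_t^s\mu_j)$. The $\partial_t^s\mu_j$ can replace the $\partial_t^sw_{jxx}$ among the independent generators of $\F$, and (C) follows.

\smallskip
\noindent(D) {\it Every solution of (\ref{lin}) with $X,Y_j\in\F((k^{-1}))\Psi_+$ equals $h\,\sigma(\Psi_+)$ for some $h\in\mathbb R((k^{-1}))$.}
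\smallskip

On $\F((k^{-1}))\Psi_+$ the operator $B(\lambda_j)$ raises the degree in $k$ by exactly three. So $X$ determines the $Y_j$. Write $X=h\Psi_{+x}$ with $h=k^d(h_0+h_1k^{-1}+\cdots)$, and let $Y_j^\sigma=O(k^{-1})\Psi_+$ be the components of $\sigma(\Psi_+)$. The second equation of (\ref{lin}) gives $B(\lambda_j)(Y_j-hY_j^\sigma)=O(k^{d+1})\Psi_+$. Hence $Y_{jx}-hY^\sigma_{jx}=O(k^{d-1})\Psi_+$, and the first equation becomes
\[
\big(h_t-\tfrac14h_{xxx}-\tfrac32uh_x\big)\Psi_{+x}-\tfrac34h_{xx}\Psi_{+xx}-\tfrac34h_x\Psi_{+xxx}=O(k^{d-1})\Psi_+ .
\]
The coefficients of $k^{d+3}$, $k^{d+2}$, $k^{d+1}$ give
\[
h_{0x}=0,\qquad h_{1x}=0,\qquad h_{0t}=3h_{2x}.
\]
If $h_{0t}\ne0$, then $g=3h_2/h_{0t}$ satisfies $g_x=1$, contrary to (C). So $h_0\in\mathbb R$. Subtracting $h_0k^d\sigma(\Psi_+)$ and repeating proves (D).

\subsection{The classification}

Let $\Pi$ be invariant and skew-adjoint. By (D), $\Pi\pi(\Psi_+)=r\,\sigma(\Psi_+)$ for a series $r$ with constant coefficients. Applying (A) and (B) to the first row of $\Pi$ shows that $r\in\mathcal S$. The operator $\Delta=\Pi-\Pi[r]$ annihilates $\pi(\Psi_+)$. Applying (A) and (B) to each of its rows gives $\Delta=Z\xi$ for a matrix differential operator $Z$.

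We next find a right inverse of $\xi$. By (\ref{pi}), the covector $\mu_j'^*f_j(t)$ corresponds to the solution $\theta=0$, $\eta_l=-2\delta_{lj}f_jw_j$ of (\ref{adj}). Hence $\xi^*f=-\sum_j\Pi[e_j]\mu_j'^*f_j$ solves (\ref{lin}) for arbitrary functions $f_j(t)$, and it has
\[
X=2\sum_jf_j(t)\,w_{jx}.
\]
The Wronskian of $w_{1x},\dots,w_{Nx}$ is a nonzero element of $\F$. To check this, set all $\partial^nu=0$ and take $w_j=\exp(2\sqrt{\lambda_j}\,x)$, or $w_j=x$ if $\lambda_j=0$. So $f$ can be recovered from $X,\partial X,\dots,\partial^{N-1}X$. By (\ref{lin}), these are obtained from $\delta R$ by operators in $\F[\partial_t]$. Thus $\xi^*$ has a differential left inverse $\rho^*$, and $\xi\rho=1$.

It follows that $\Delta=\Delta\rho\xi$. Taking adjoints gives $\Delta=\xi^*\rho^*\Delta$. Therefore $\Delta=\xi^*D\xi$, where $D=\rho^*\Delta\rho$ is skew-adjoint and uniquely determined.

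Finally, $(\xi\pi)_x=0$ on solutions of (\ref{adj}), and $(\partial-\K')\xi^*=\xi^*\partial$ by the above. So $\xi^*D\xi$ is invariant exactly when $\xi^*D_x\xi=0$, where $D_x$ denotes $D$ with its coefficients differentiated in $x$. This means $D_x=0$, and by (C) the coefficients of $D$ then lie in $\mathcal C$. If $D\ne0$, the order of $\xi^*D\xi$ exceeds that of $D$ by two, because the leading coefficient of $\xi$ has rank $N$. Since $\xi\pi(\Gamma)=0$, we obtain

\begin{theorem}\label{T2}
The invariant skew-adjoint differential operators of (\ref{R}) with coefficients in $\F$ are exactly
\[
\Pi=\Pi[r]+\xi^*D\,\xi ,
\]
where $r\in\mathcal S$ and $D$ is a skew-adjoint $N\times N$ matrix over $\mathcal C[\partial_t]$. Both $r$ and $D$ are unique, and the second term annihilates every $\delta H_g/\delta R$. In particular, the Poisson operators of order at most one over $\F$ for which (\ref{R}) is Hamiltonian are exactly the $\Pi[r]$ with $r\neq0$.
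\end{theorem}

We do not decide which operators with $D\neq0$ satisfy the Jacobi identity. By the theorem, any such operator acts on the hierarchy $H_g$ just as $\Pi[r]$ does.

\section{Multi-Hamiltonian structure of the GKD}

Now let $u$ be a vector, let $B_0,B_1$ be any compatible Poisson differential operators in $x$, and put $B(\lambda)=B_1-\lambda B_0$. Let $u_t=K$ preserve both operators, that is, $B_i'[K]=K'B_i+B_iK'^*$. This holds for every bi-Hamiltonian system. For a nonzero polynomial $a(\lambda)=\sum_{s=0}^Na_s\lambda^s$ and unknowns $W(\lambda)=\sum_{s=0}^{N-1}W_s\lambda^s$, consider
\begin{equation}\label{F}
F(\lambda)=\sum_{s=0}^NF_s\lambda^s:=a(\lambda)(u_t-K)-B(\lambda)W(\lambda)=0 .
\end{equation}
For $a=\prod_j(\lambda-\lambda_j)$ and $W=a\sum_je_jw_j$ this is (\ref{GKD}). The form (\ref{F}) also allows multiple roots.

Let $\ell$ be the linearization of $F$, and let $\sim$ denote equality modulo total derivatives in $x$ and $t$. Following \cite[section 3]{kkvv}, a differential operator $A$ in $\partial_x,\partial_t$ is a {\it Hamiltonian structure} of $F=0$ if, for some bidifferential operator $b$,
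\begin{subequations}\label{H}
\begin{align}
&\chi\cdot\ell A\psi-\psi\cdot\ell A\chi\sim b(\chi,\psi)\cdot F,\label{H1}\\
&A'[A\chi]\psi-A'[A\psi]\chi=A\,b(\psi,\chi).\label{H2}
\end{align}
\end{subequations}
Here (\ref{H1}) holds identically, and (\ref{H2}) holds modulo $F$, $\ell^*\psi$, $\ell^*\chi$ and their derivatives. The first condition says that $A$ is a variational bivector, and the second that its Schouten square vanishes. Both are unaffected by constant linear changes of the unknowns and of the equations.

\subsection{The operators}

Define $C_\lambda$ by $C_\lambda(f,g)\cdot X\sim f\cdot B(\lambda)'[X]g$, and put
\[
\nabla=\partial_t+K'^*,\qquad m(\lambda)f=a(\lambda)\nabla f+C_\lambda(f,W(\lambda)).
\]
For $\psi=(\psi_0,\dots,\psi_N)$ and an operator polynomial $T(\zeta)=\sum_{s=0}^NT_s\zeta^s$, write $T\bullet\psi=\sum_sT_s\psi_s$. For a polynomial $q$ of degree at most $N+1$ we define $A[q]\psi=(\delta u,\delta W)$ by
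\begin{subequations}\label{A}
\begin{align}
&\delta u=\Big(q(\zeta)B_0+\frac{\dot q(\zeta)}{N+1}B(\zeta)\Big)\bullet\psi,\\
&\delta W(\lambda)=\Big(\frac{m(\lambda)q(\zeta)-m(\zeta)q(\lambda)}{\zeta-\lambda}-\frac{\dot q(\lambda)}{N+1}m(\zeta)\Big)\bullet\psi .
\end{align}
\end{subequations}
The terms in $\zeta^{N+1}$ in the first line cancel, as do those in $\lambda^N$ in the second. We also put $b_n(\chi,\psi)=\sum_{s,l}C_{nsl}(\chi_s,\psi_l)$ for $0\le n\le N$, where
\begin{equation}\label{b}
\sum_{s,l=0}^NC_{nsl}\,\lambda^s\zeta^l=\frac{\lambda^nC_\lambda\,q(\zeta)-\zeta^nC_\zeta\,q(\lambda)}{\zeta-\lambda}.
\end{equation}
Both $A[q]$ and $b$ are linear in $q$. It is therefore enough to prove (\ref{H}) on the open set where $q$ has $N+1$ distinct real zeros $z_i$ with $a(z_i)\ne0$. For such $q$ set
\begin{gather*}
c_i=\frac{a(z_i)}{\dot q(z_i)},\qquad P_i=\frac{B(z_i)}{c_i},\qquad C^i=\frac{C_{z_i}}{c_i},\qquad v_i=\frac{W(z_i)}{\dot q(z_i)},\\
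m_i=\nabla+C^i(\,\cdot\,,v_i),\qquad \psi^i=c_i\,\frac{q(\zeta)}{\zeta-z_i}\bullet\psi .
\end{gather*}
By Lagrange interpolation, the $v_i$ are subject only to $\sum_iv_i=0$, and (\ref{F}) becomes
\begin{equation}\label{G}
G_i:=u_t-K-P_iv_i=0,\quad i=0,\dots,N,\qquad \psi\cdot F=\sum_i\psi^i\cdot G_i .
\end{equation}
The right side of (\ref{b}) equals
\[
\sum_i\frac{z_i^nC_{z_i}}{\dot q(z_i)}\,\frac{q(\lambda)}{\lambda-z_i}\,\frac{q(\zeta)}{\zeta-z_i}.
\]
With $s^\psi=\sum_im_i\psi^i=m\bullet\psi$, formulas (\ref{A}) and (\ref{b}) therefore take the form
\begin{equation}\label{Ai}
\delta u=X^\psi:=\frac{\sum_iP_i\psi^i}{N+1},\qquad \delta v_i=m_i\psi^i-\frac{s^\psi}{N+1},\qquad b^i=C^i(\chi^i,\psi^i).
\end{equation}

\subsection{The Hamiltonian property}

We first fix $i$ and drop it from the notation. The operator $C$ is skew in its arguments, and the Jacobi identity for $P$ is
\[
P\chi\cdot C(\psi,v)+P\psi\cdot C(v,\chi)+Pv\cdot C(\chi,\psi)\sim0 .
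\]
Equivalently,
\begin{equation}\label{K1}
P'[P\chi]\psi-P'[P\psi]\chi=P\,C(\psi,\chi).
\end{equation}
Since $K$ preserves $P$, we have $P\chi\cdot\nabla\psi-P\psi\cdot\nabla\chi\sim\chi\cdot P'[u_t-K]\psi$. Combining this with the Jacobi identity gives, for arbitrary $u,v,\chi,\psi$,
\begin{equation}\label{K2}
P\chi\cdot m\psi-P\psi\cdot m\chi\sim C(\chi,\psi)\cdot G .
\end{equation}
This is the first identity of \cite[Lemma 1]{kkvv}.

The expression $-m\psi$ is the variational derivative of $\psi\cdot G$ with respect to $u$. So its linearization in $u$, the map $X\mapsto-m'_u[X]\psi$, is self-adjoint. Taking the variational derivative of (\ref{K2}) with respect to $u$, we obtain on $G=0$
\begin{equation}\label{K3}
\big(m_u'[P\chi]\psi+C(\psi,m\chi)\big)-\big(m_u'[P\psi]\chi+C(\chi,m\psi)\big)=m\,C(\psi,\chi).
\end{equation}
The first bracket is the derivative of $m\psi$ in the direction $\delta u=P\chi$, $\delta v=m\chi$.

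Now restore the index. We have $\delta G_i=-m_i^*\delta u-P_i\,\delta v_i$, so (\ref{Ai}) gives
\[
\chi\cdot\ell A\psi\sim-s^\chi\cdot X^\psi-X^\chi\cdot s^\psi+\sum_iP_i\chi^i\cdot m_i\psi^i .
\]
The sum of the first two terms is symmetric in $\chi,\psi$. Hence (\ref{K2}) yields (\ref{H1}).

The equation $\ell^*\chi=0$ says that $s^\chi=0$ and that $P_i\chi^i$ does not depend on $i$. In that case $A\chi$ has $\delta u=P_i\chi^i$ and $\delta v_i=m_i\chi^i$ for {\it every} $i$, and the same applies to $\psi$. The components of $A\psi$ in (\ref{Ai}) are constant linear combinations of the $P_i\psi^i$ and $m_i\psi^i$. The same combinations of (\ref{K1}) and (\ref{K3}) give (\ref{H2}). Thus every $A[q]$ is Hamiltonian.

It remains to see that $A[q]$ is not trivial, that is, not of the form $\square\circ\ell^*$ on $F=0$. Assume that $B_0$ is invertible as a pseudodifferential operator, and put $\Phi=B_0^{-1}B_1$. Restrict a relation $A[q]=\square\circ\ell^*$ to $W=0$, $u_t=K$, where $\nabla$ commutes with $\Phi$, and substitute $\psi_s=\Phi^s\psi_0$. All components of $\ell^*\psi$ then vanish except $-a(\Phi)\nabla\psi_0$. The row for $\delta u$ gives
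\[
B_0\,q(\Phi)=\square_1\,a(\Phi)\nabla
\]
for some operator $\square_1$. The left side does not contain $\partial_t$, and $\nabla$ is monic in $\partial_t$. Hence $q(\Phi)=0$.

\subsection{The commuting hierarchy}

Let $I_0,I_1,\dots$ be conserved densities of $u_t=K$ whose gradients $\gamma_n$ satisfy $B_0\gamma_{n+1}=B_1\gamma_n$, and put $K_n=B_0\gamma_n$. By the Lenard--Magri scheme \cite{m}, $\gamma_l\cdot K_n\sim0$, and the $K_n$ commute and preserve $K$, $B_0$, $B_1$. For $\psi^{(n)}=(\gamma_n,\dots,\gamma_{n+N})$ the recursion relation gives
\[
\psi^{(n)}\cdot F=\partial_t\sum_sa_sI_{n+s}+\partial_x(\cdots).
\]
So $\psi^{(n)}$ is the generating function of a conservation law of (\ref{F}), and $\ell^*\psi^{(n)}=0$ on $F=0$.

Apply $A[q]$ to $\psi=\psi^{(n)}$, where $q=\sum q_s\lambda^s$ has distinct zeros as above. Then $\delta u=X=\sum_sq_sK_{n+s}=P_i\psi^i$. Each $\psi^i$ is the gradient of a conserved density, so $\nabla\psi^i=(\psi^i)'(u_t-K)=(\psi^i)'P_iv_i$. Consequently
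\[
\delta v_i=(\psi^i)'P_iv_i+C^i(\psi^i,v_i)=-X'^*v_i .
\]
By linearity in $q$,
\begin{equation}\label{chain}
A[\lambda^s]\,\psi^{(n)}=\widetilde K_{n+s},\qquad \widetilde K_n:=(K_n,\,-K_n'^*W),\qquad 0\le s\le N+1 .
\end{equation}
The $\widetilde K_n$ are cotangent lifts of commuting fields, so they commute. Since $K_n$ preserves $K$ and $B(\lambda)$, we have $\ell\widetilde K_n=K_n'F$ coefficientwise. The Poisson bracket \cite{kkvv2} of $\psi^{(n)}$ and $\psi^{(l)}$ for $A[\lambda^s]$ is the Lie derivative of $\psi^{(l)}$ along $\widetilde K_{n+s}$. Its components are therefore
\[
\gamma_{l+i}'K_{n+s}+K_{n+s}'^*\gamma_{l+i}=\frac{\delta}{\delta u}\big(\gamma_{l+i}\cdot K_{n+s}\big)=0 .
\]
Altogether we have

\begin{theorem}\label{T3}
The operators $A[q]$, $\deg q\le N+1$, are compatible local Hamiltonian structures of (\ref{F}), and in particular of the GKD (\ref{GKD}). They span a space of dimension $N+2$ modulo trivial operators if $B_0$ is invertible as a pseudodifferential operator and $B_0^{-1}B_1$ is annihilated by no nonzero real polynomial of degree at most $N+1$. Every Lenard--Magri chain of $u_t=K$ gives conservation laws in involution for all $A[q]$, and commuting local symmetries, related by (\ref{chain}).
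\end{theorem}

Thus the GKD of a bi-Hamiltonian evolution system preserves integrability, in the sense in which \cite{kkvv} established this for one source. The condition on $B_0^{-1}B_1$ holds, for example, for any two scalar operators of different orders, as in the KdV and Camassa--Holm cases.

For KdV, put $\theta=a\bullet\psi$ and $\eta_j=(ae_j)\bullet\psi$. On solutions of (\ref{adj}), formulas (\ref{A}) then reduce to (\ref{def}) with $r=q/a$. For $N=1$ and $\lambda_1=0$, the two structures of \cite{kkvv} built from the pair $(-B_0,B_1)$ are those with $r=\lambda^{-1}-1$ and $r=\lambda-1$. They span the plane $r(1)=0$ of $\mathcal S$, whereas the structures of \cite{yz} span the plane $r_1=0$.

\end{document}
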